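\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\pa{\partial}
\def\ubar{\bar{u}}
\def\cD{\mathcal{D}}
\def\cG{\mathcal{G}}
\def\cT{\mathcal{T}}
\DeclareMathOperator{\inte}{int}

\title[Classification of sharp critical thresholds]{Sharp critical thresholds for traffic flow models with look-ahead dynamics: a classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35L65, 35L67, 76A30}
\keywords{nonlocal conservation law, traffic flow, critical threshold, ring road, shock formation}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
We determine which look-ahead traffic flow models with nontrivial global solutions have a sharp critical threshold. On the line, the only one is the Arrhenius model with uniform infinite look-ahead, studied by Lee and Tan. On a ring road, it is the Arrhenius model with a linear kernel, whose threshold we compute for every flux and every mean density. For strictly concave fluxes, no further kernel appears if the threshold may depend on finitely many nonlocal averages of the density.
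\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the nonlocal traffic flow model
\begin{equation}\label{main}
\begin{cases}
\pa_tu+\pa_x\big(f(u)g(\ubar)\big)=0,\quad \ubar=K*u,& t>0,\ x\in\Omega,\\
u(0,x)=u_0(x),& x\in\Omega.
\end{cases}
\end{equation}
The road $\Omega$ is either the line $\R$ or the ring $\T=\R/L\mathbb{Z}$, and $u\in[0,1]$ is the density of cars. We assume the following about the local flux $f$, the slow down factor $g$ and the kernel $K$.
\begin{itemize}
\item[(H1)] $f(u)=uU(u)$, where $U\in C^\infty([0,1])$, $U(1)=0$, and $U'<0$ on $(0,1)$.
\item[(H2)] $g$ is real analytic on $[0,\infty)$, with $g>0$ and $g'<0$.
\item[(H3)] $K\ge0$ has finite total variation on $\Omega$ and is not almost everywhere zero. On the line, $K=0$ on $(0,\infty)$.
\end{itemize}
The initial data belong to the class $\cD$ of $C^1$ functions $u_0:\Omega\to[0,1]$ with the following property. On the line, $u_0\in L^1$ and $u_0'(x)\to0$ as $|x|\to\infty$. This includes all densities in $L^1\cap H^s$ with $s>3/2$. On the ring, $u_0$ has a prescribed mean $\rho\in(0,1)$. On the line we set $\rho=0$.

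Let $\cG\subset\cD$ be the set of data whose solution stays $C^1$ for all $t>0$. All other data lead to wave break-down in finite time. Our goal is to find every model for which $\cG$ is described exactly by a critical threshold.

\subsection{Nonlocal traffic models}
The standard choices are $f(u)=u(1-u)$ and the Arrhenius factor $g(w)=e^{-w}$. Sopasakis and Katsoulakis \cite{SK} derived this model with $K=1_{(-\ell,0)}$, where $\ell$ is the look-ahead distance. Kurganov and Polizzi \cite{KP} proposed the linear kernel
\begin{equation}\label{linear}
K(x)=\kappa\Big(1+\frac x\ell\Big)1_{(-\ell,0)}(x),\qquad\kappa>0.
\end{equation}
On a ring, such kernels act through their periodizations.

Two kernels will be singled out:
\begin{equation}\label{special}
K=\kappa1_{(-\infty,0)}\ \text{ on }\R,\qquad
K(x)=c_0+\frac{\kappa x}{L},\ \ -L<x<0,\ \text{ on }\T.
\end{equation}
The first has infinite look-ahead distance. The periodization of \eqref{linear} has the second form exactly when $\ell$ is a multiple of $L$. For both kernels,
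\begin{equation}\label{closure}
\pa_x\ubar=-\kappa(u-\rho).
\end{equation}

\subsection{Critical threshold and wave break-down}
Following the idea of Engelberg, Liu and Tadmor \cite{ELT}, we say that \eqref{main} has a \emph{sharp critical threshold} if there is a set $S\subset[0,1]\times\R$ such that
\begin{equation}\label{sharp}
\cG=\big\{u_0\in\cD:\ (u_0(x),u_0'(x))\in S\ \text{ for all }x\big\}.
\end{equation}
Nothing is assumed about the shape or regularity of $S$.

Lee and Tan \cite{LT} proved \eqref{sharp} on the line for $f=u(1-u)$, $g=e^{-w}$ and $K=1_{(-\infty,0)}$, with $S$ the region below a curve. Hamori and Tan \cite{HT} extended this to fluxes with at most one inflection point, for the same $g$ and $K$. In the non-concave case $S$ lies between two curves, which they found explicitly for $f=u(1-u)^J$.

For finite look-ahead distances, sufficient conditions for break-down were given by Li and Li \cite{LiLi}, Lee and Liu \cite{LL}, Lee \cite{Lee}, and recently Chen, Luo and Yin \cite{CLY}. To our knowledge, no sharp threshold was known for any other kernel. The extension to general kernels is raised in both \cite{LT} and \cite{HT}.

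\subsection{Main results}
The first result places the threshold of \cite{LT} at the endpoint $\rho=0$ of a family indexed by the mean density. For $0<u<1$ and $0<s\le1$, put
\begin{gather*}
\eta(u)=-\kappa(u-\rho)\frac{U(u)}{U'(u)},\qquad \chi(u)=\Big(\frac{U(u)}{uU'(u)}\Big)^2,\\
N(u,s)=-\frac1{\kappa\chi(u)}\int_s^1\frac{f''\chi}{f}\big(\rho+r(u-\rho)\big)\,dr .
\end{gather*}

\begin{theorem}[Sharp critical threshold]\label{thm:threshold}
Let $g(w)=e^{-w}$, let $K$ be given by \eqref{special} with $\kappa>0$, and let $u_0\in\cD$.
\begin{itemize}
\item If $u_0$ is \textbf{subcritical}, meaning that
\begin{equation}\label{sub}
\big(u_0'(x)-\eta(u_0(x))\big)\,N(u_0(x),s)<1
\end{equation}
whenever $0<u_0(x)<1$ and $0<s\le1$, then the solution is global.
\item If $u_0$ is \textbf{supercritical}, meaning that \eqref{sub} fails for some such $x$ and $s$, then $\|\pa_xu(t)\|_{L^\infty}$ blows up in finite time.
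\end{itemize}
For $f(u)=u(1-u)$, the subcritical condition is $u_0'\le\sigma_\rho(u_0)$, where
\begin{equation}\label{sigmarho}
\sigma_\rho(u)=\kappa u(1-u)\Big(1-\frac{\rho(1-\rho)}{u+\rho-2\rho u}\Big),\qquad \sigma_0(u)=\kappa u(1-u).
\end{equation}
\end{theorem}

Our main theorem says that there are no other examples. Some hypothesis is needed to exclude trivial cases. For instance, if $\cG=\{0\}$, then \eqref{sharp} holds with $S=\{(0,0)\}$.

\begin{theorem}[Classification]\label{thm:class}
Assume (H1)--(H3) and the following.
\begin{itemize}
\item On the line: $f$ is not affine on any interval, and $\cG\neq\{0\}$.
\item On the ring: $f''(\rho)\ne0$, and $\rho+a\cos(2\pi x/L)\in\cG$ for all small $a$.
\end{itemize}
Then \eqref{main} has a sharp critical threshold if and only if $K$ has the form \eqref{special} and $g$ is an exponential, $g(w)=g(0)e^{-bw}$ with $b>0$.
\end{theorem}

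\begin{remark}
On the line, both modeling choices of \cite{LT} are therefore necessary. For any other kernel or slow down factor, either every nonzero density breaks down, or no pointwise condition on $(u_0,u_0')$ decides global regularity. Section \ref{sec:exp} shows that the second alternative occurs. It also shows that the model \eqref{linear} on a ring has a sharp critical threshold if and only if $\ell/L$ is an integer.
\end{remark}

In other nonlocal problems, such as the Euler-alignment system \cite{CCTT}, the sharp threshold involves a convolution of the density. One may hope for the same here, with a threshold of the form
\[
\Sigma[u]=\sigma(u,K_1*u,\dots,K_n*u),\qquad \sigma\in C^1([0,1]\times\R^n),
\]
where $K_1,\dots,K_n$ are arbitrary kernels of finite total variation. Call $\Sigma$ \emph{nondegenerate} if some smooth $u_*\in\cD$ with $0<u_*<1$ has this property: for each compact $Q\subset\Omega$, we have $u_*'<\Sigma[u_*+h]$ on $\Omega$ for all sufficiently small continuous $h$ supported in $Q$. On the ring this just means $u_*'<\Sigma[u_*]$. On the line it holds, for example, if $\sigma(u,y)\ge cu$ near the origin for some $c>0$; take for $u_*$ a small multiple of $\operatorname{sech}(cx/2)$.

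\begin{theorem}[Nonlocal thresholds]\label{thm:nonlocal}
Assume (H1)--(H3) and $f''<0$ on $(0,1)$. If
\[
\cG=\{u_0\in\cD:\ u_0'\le\Sigma[u_0]\text{ on }\Omega\}
\]
for a nondegenerate $\Sigma$, then $K$ has the form \eqref{special}.
\end{theorem}

\begin{remark}
The phase plane reduction behind Theorem \ref{thm:threshold} is that of \cite{LT}. On the line, for the fluxes considered in \cite{LT,HT}, the theorem recovers their thresholds. Theorems \ref{thm:class} and \ref{thm:nonlocal} rest on the fact that $\cG$ is invariant both forward and backward in time, so the dynamics must be tangent to any sharp threshold. Tangency conditions for invariant sets are classical; see Bony \cite{Bony} and Chueh, Conley and Smoller \cite{CCS}. The work here is to construct enough data touching a threshold about which almost nothing is known.
\end{remark}

Section \ref{sec:local} contains the local theory. Theorems \ref{thm:threshold}, \ref{thm:class} and \ref{thm:nonlocal} are proved in Sections \ref{sec:threshold}, \ref{sec:class} and \ref{sec:nonlocal}. Section \ref{sec:exp} gives examples, and Section \ref{sec:close} lists what remains open.

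\section{Local wellposedness and regularity criterion}\label{sec:local}
The derivative $K'$ is a finite measure; let $\|K'\|$ be its total variation. If $u\in\cD$ has mass $m$, then $\ubar\in C^2$ and
\begin{equation}\label{bounds}
0\le\ubar\le\|K\|_{L^\infty}m,\qquad|\pa_x\ubar|\le\|K'\|,\qquad|\pa_x^2\ubar|\le\|K'\|\,\|\pa_xu\|_{L^\infty}.
\end{equation}
Write
\[
d=\pa_xu,\qquad w=\ubar,\qquad A=\pa_x\ubar,\qquad B=\pa_x^2\ubar .
\]
The characteristic path $X(t,y)$ starts at $y$ and has speed $\lambda=f'(u)g(w)$. Along it,
\begin{equation}\label{dyn}
\begin{cases}
\dot u=-fg'A,\\
\dot d=-\big(f''g\,d^2+2f'g'Ad+fg''A^2+fg'B\big),
\end{cases}
\end{equation}
where $f$ is evaluated at $u$ and $g$ at $w$.

Local theories in Sobolev spaces can be found in \cite{LiLi,LL,LT,HT}. Since we shall cut and paste initial data, we need one in $C^1$. Here $C^1_b$ carries the norm $\|u\|_{L^\infty}+\|u'\|_{L^\infty}$.

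\begin{theorem}[Local wellposedness]\label{thm:local}
Each $u_0\in\cD$ generates a unique maximal solution $u\in C((T_-,T_*);C^1_b)$ with values in $\cD$ and constant mass, where $T_-<0<T_*$. It satisfies \eqref{dyn}. If $T_*<\infty$, then $\|\pa_xu(t)\|_{L^\infty}\to\infty$ as $t\to T_*$. If data in $\cD$ converge to $u_0$ in $L^1\cap C_b^1$, their solutions converge in $C([-T,T];C^1_b)$ for some $T>0$.
\end{theorem}

\begin{proof}
Let $R=1+\|u_0'\|_{L^\infty}$. Constants depend only on the model, $R$ and $m$. Put $u^0(t)=u_0$. Given $u^n$, let $w=K*u^n$, and let $u^{n+1}$ solve the local equation $\pa_tu+\pa_x(f(u)g(w))=0$ with data $u_0$.

As $w$ is $C^2$ in $x$, the method of characteristics gives a $C^1$ solution satisfying \eqref{dyn}. Since $f(0)=f(1)=0$, it takes values in $[0,1]$ and has mass $m$. By \eqref{bounds}, \eqref{dyn} and induction, there is $T=T(R,m)>0$ such that $|\pa_xu^n|\le R$ and $\frac12\le\pa_yX\le2$ for $|t|\le T$.

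Let $\omega_n$ be the modulus of continuity in $x$ of $\pa_xu^n$, taken uniformly over $|t|\le T$. Comparing \eqref{dyn} on two paths gives
\[
\omega_{n+1}(r)\le C(\omega_0(r)+r)+CT\omega_n(r).
\]
After decreasing $T$, we have $\omega_n(r)\le2C(\omega_0(r)+r)$ for all $n$.

Let $\|z\|_*=\|z\|_{L^\infty}+\sup_I|\int_Iz|$, where $I$ runs over bounded intervals of $\Omega$. Integration by parts gives $\|K*z\|_{W^{1,\infty}}\le C\|z\|_*$. The difference $z^n=u^{n+1}-u^n$ solves a transport equation with source bounded by $C(|z^n|+\|z^{n-1}\|_*)$. Also, $\frac{d}{dt}\int_Iz^n$ is a difference of fluxes, bounded by $C(\|z^n\|_{L^\infty}+\|z^{n-1}\|_*)$. Hence
\[
\sup_{|t|\le T}\|z^n\|_*\le CT\sup_{|t|\le T}\|z^{n-1}\|_*.
\]
For small $T$ the iterates converge in $\|\cdot\|_*$, and then in $C^1_b$ because of the common modulus of continuity. The limit is a solution of mass $m$. On the line, integrability of $u$ and uniform continuity of $\pa_xu$ force $\pa_xu\to0$ at infinity.

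The same difference estimate gives uniqueness and continuous dependence. The blowup criterion holds because $T$ depends only on $R$ and $m$.
\end{proof}

In particular,
\begin{equation}\label{inv}
u_0\in\cG\quad\Longrightarrow\quad u(t)\in\cG\ \text{ for all }t\in(T_-,\infty).
\end{equation}
We also need the fact that steep data break down.

\begin{proposition}\label{prop:steep}
Fix $m$ and $a_1,a_2$ with $f'(a_1)>f'(a_2)$. Suppose $u_0\in\cD$ has mass $m$, with $u_0(y)=a_1$ and $u_0(y+r)=a_2$. If $r>0$ is small enough, depending only on $m,a_1,a_2$ and the model, then $u_0\notin\cG$.
\end{proposition}

\begin{proof}
By \eqref{bounds}, \eqref{dyn} and $\pa_t\ubar=-K'*(f(u)g(\ubar))$, we have $|\dot\lambda|\le C$ along every path, independently of $\pa_xu$. Initially, the speed at $y$ exceeds that at $y+r$ by at least $c-Cr$, with $c>0$. So
\[
X(t,y+r)-X(t,y)\le r-(c-Cr)t+Ct^2 .
\]
For small $r$ the right side becomes negative. But the paths of a $C^1$ solution do not cross.
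\end{proof}

\section{Critical threshold}\label{sec:threshold}
In this section $g(w)=e^{-w}$ and $K$ is given by \eqref{special}.

\subsection{The phase plane}
By \eqref{closure}, $A=-\kappa(u-\rho)$ and $B=-\kappa d$. Along each path, introduce the time $\tau=\int_0^te^{-\ubar}\,dt$. Then \eqref{dyn} becomes the autonomous system
\begin{equation}\label{plane}
u_\tau=fA,\qquad d_\tau=-f''d^2+2f'Ad-fA^2-\kappa fd .
\end{equation}

\begin{proposition}\label{prop:plane}
For any $\kappa$, \eqref{sharp} holds with $S$ the set of points whose orbit under \eqref{plane} exists for all $\tau\ge0$.
\end{proposition}

\begin{proof}
By \eqref{bounds}, $ct\le\tau\le t$ for some $c>0$. So if $u_0\in\cG$, every point $(u_0(x),u_0'(x))$ lies in $S$.

Conversely, suppose these points lie in $S$. Together with the equilibrium $(0,0)$, they form a compact subset of $S$. By continuous dependence, their orbits are uniformly bounded on bounded intervals of $\tau$. Theorem \ref{thm:local} gives $u_0\in\cG$.
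\end{proof}

\subsection{Proof of Theorem \ref{thm:threshold}}
Where $u_0\in\{0,1\}$ we have $u_0'=0$, and both $(0,0)$ and $(1,0)$ are equilibria. It remains to solve \eqref{plane} from a point $(u_0,d_0)$ with $0<u_0<1$.

Put $s=\exp(-\kappa\int_0^\tau f(u)\,d\tau)$. Then
\[
u=\rho+s(u_0-\rho),\qquad s_\tau=-\kappa sf(u),
\]
so $s$ decreases from $1$ to $0$ as $\tau$ runs over $[0,\infty)$. Let $q=U/U'$, so that $\eta=qA$ and $\chi=q^2/u^2$. Substituting $f'=U+uU'$ and $f''=2U'+uU''$ gives
\[
fq'=-f''q^2+2f'q-f,\qquad f\chi'/\chi=2(f'-f''q).
\]
The first identity says that $d=\eta(u)$ solves the second equation in \eqref{plane}. By the second identity, $\delta=d-\eta(u)$ then satisfies
\[
\delta_\tau=-f''\delta^2+\big(2(f'-f''q)A-\kappa f\big)\delta
=-f''\delta^2+\big(\log(s\chi(u))\big)_\tau\,\delta .
\]
The solution of this Bernoulli equation is
\[
\delta=\frac{s\chi(u)}{\chi(u_0)}\cdot\frac{\delta_0}{1-\delta_0N(u_0,s)},\qquad\delta_0=d_0-\eta(u_0).
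\]
It exists for all $\tau\ge0$ exactly when $\delta_0N(u_0,s)<1$ for all $s\in(0,1]$. With Proposition \ref{prop:plane}, this proves the dichotomy.

For $f=u(1-u)$ we have $\eta=\kappa(1-u)(u-\rho)$, $\chi=(1-u)^2/u^2$ and $-f''\chi/f=-\chi'>0$. So $N(u,s)$ increases strictly, as $s\downarrow0$, to
\[
N(u,0+)=\frac{u+\rho-2\rho u}{\kappa\rho^2(1-u)^2},
\]
which is $+\infty$ if $\rho=0$. Condition \eqref{sub} becomes $u_0'\le\eta(u_0)+1/N(u_0,0+)$. The right side simplifies to \eqref{sigmarho}. \qed

\section{Classification}\label{sec:class}
The ``if'' part of Theorem \ref{thm:class} is Proposition \ref{prop:plane}, after multiplying $t$ and $K$ by constants. This section proves the ``only if'' part.

\subsection{The tangency identity}
For small $\varepsilon>0$, let $I_\varepsilon=(\varepsilon,1/\varepsilon)$ on the line and $I_\varepsilon=(\varepsilon,L-\varepsilon)$ on the ring. Let $\cT(I)$ be the space of functions in $C_c^\infty(I)$ with zero integral.

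Call $u\in\cD$ \emph{$\varepsilon$-tangent} if there are constants $\alpha,\beta$ with the following property. For every $h\in\cT(I_\varepsilon)$ of small enough $C^2$ norm, $u+h\in\cD$, and the quantities $w,A,B$ of $u+h$ at $x=0$ satisfy
\begin{equation}\label{tangent}
A^2g''(w)+(B+\alpha A)g'(w)+\beta g(w)=0 .
\end{equation}

\begin{proposition}\label{prop:algebra}
Suppose that for each small $\varepsilon$ there is an $\varepsilon$-tangent datum $u$, with $|u(0)-\rho|<\varepsilon$ in the case of the ring. Then $K$ has the form \eqref{special}.
\end{proposition}

\begin{proof}
It suffices to show that $K'$ is constant on every $-I_\varepsilon$; on the line the constant is then zero, since $K$ is bounded. Suppose this fails for some $\varepsilon$, hence for all smaller ones. We show that $g$ is a polynomial, which is impossible because $g$ is bounded and not constant.

Adding $h$ changes $w,A,B$ by
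\[
l_0(h)=K*h(0),\qquad l_1(h)=K'*h(0),\qquad l_2(h)=K'*h'(0).
\]
By our supposition, $l_0$ and $l_1$ are nonzero on $\cT(I_\varepsilon)$.

If they are linearly independent, choose $h_0,h_1$ with $l_i(h_j)=\delta_{ij}$ and put $h=s_0h_0+s_1h_1$ in \eqref{tangent}. The coefficient of $s_1^2$ is $g''(\ubar(0)+s_0)$. Thus $g''$ vanishes on an interval, and $g$ is affine.

Otherwise, for all small $\varepsilon$, we have $l_1=\gamma l_0$ with $\gamma\ne0$. So $K'-\gamma K$ is constant on $-I_\varepsilon$. Letting $\varepsilon\to0$ gives
\[
K(x)=c_1+c_2e^{\gamma x},\qquad c_2\ne0,
\]
on $(-\infty,0)$, respectively $(-L,0)$. Put $j=K(0-)-K(0+)$. Differentiating $K*(u+h)$ gives $A=\gamma(w-w_0)$, where
\[
w_0=c_1\int_0^\infty u+\frac{j\,u(0)}{\gamma}\ \text{ on }\R,\qquad
w_0=\rho\int_\T K+\frac{j\,(u(0)-\rho)}{\gamma}\ \text{ on }\T .
\]
On the line, (H3) gives $\gamma>0$ and $c_1,j\ge0$, so $w_0\ge0$. On the ring, $w_0>0$ for small $\varepsilon$. In both cases $g$ is analytic at $w_0$.

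Moreover $l_2(h)=l_1(h')=\gamma l_0(h')=\gamma l_1(h)$, so $B-\gamma A$ does not depend on $h$. Hence \eqref{tangent} takes the form
\[
(w-w_0)^2g''+\big(a_1(w-w_0)+a_2\big)g'+a_3g=0
\]
with constants $a_i$. This holds on an interval, and by analyticity on $[0,\infty)$. The Taylor coefficients $g_k$ of $g$ at $w_0$ therefore satisfy
\[
\big(k(k-1)+a_1k+a_3\big)g_k+a_2(k+1)g_{k+1}=0 .
\]
If $a_2=0$, then $g_k=0$ for large $k$. If $a_2\neq0$ and no $g_k$ vanishes, then $|g_{k+1}/g_k|\to\infty$, contrary to analyticity. So some $g_k$ vanishes, and with it all later ones. Again $g$ is a polynomial.
\end{proof}

\subsection{Touching the threshold}
For the rest of the section, assume \eqref{sharp}. Call $(u(x),u'(x))$ the \emph{jet} of $u$ at $x$. We may replace $S$ by the set of all jets of elements of $\cG$, since \eqref{sharp} remains true. Two facts will be used repeatedly.
\begin{itemize}
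\item[(a)] By \eqref{inv}, a solution with data in $\cG$ has all its jets in $S$, also for small negative times.
\item[(b)] On the line, we may cut an element of $\cG$ at a critical point and insert a constant piece of any length. No new jets appear, so the result is in $\cG$.
\end{itemize}

\begin{proposition}\label{prop:touch}
Let $0<c<1$, with $c=\rho$ on the ring. Suppose $(c,0)\in\inte S$ and $f''(c)\ne0$. Then there is $d_0>0$ such that, for each small $\varepsilon$, there is an $\varepsilon$-tangent datum $u$ with
\[
|u(0)-c|<\varepsilon,\qquad|u'(0)|\ge d_0,\qquad\beta=\frac{f''(u(0))}{f(u(0))}\,u'(0)^2 .
\]
On the line, \eqref{tangent} also holds without the constraint $\int h=0$.
\end{proposition}

\begin{proof}
Choose $d_0$ so that the square $|u-c|\le d_0$, $|d|\le d_0$ lies in $\inte S$. Choose $0<a<\min\{d_0,\varepsilon\}$ so small that $5\pi a/d_0<\varepsilon$ and $f''\ne0$ on $[c-a,c+a]$. For $b\ge d_0$, consider the ellipse
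\[
E_b=\Big\{(u,d):\ \frac{(u-c)^2}{a^2}+\frac{d^2}{b^2}<1\Big\}.
\]
On the ring let $u^0\equiv\rho$. On the line, use (b) to choose $u^0\in\cG$ equal to $c$ on $[-1,1/\varepsilon]$.

\emph{Step 1: a contact point.} Let $\vartheta$ be a smooth odd function that increases from $-2\pi$ to $2\pi$ over an interval of length at most $5\pi a/b$ and is locally constant elsewhere. We require $0\le\vartheta'\le b/a$, with $\vartheta'=b/a$ where $|\vartheta|\le3\pi/2$. Then $\varphi_b=a\sin\vartheta$ has compact support and zero integral. The jets of $c+\varphi_b$ lie in $\overline{E_b}$, and they run through all of $\pa E_b$ while $|\vartheta|\le\pi$.

The datum $u^0+\varphi_b$ passes between the levels $c\pm a$, in both directions, over a distance $O(1/b)$. Its mass does not depend on $b$. By Proposition \ref{prop:steep}, it is not in $\cG$ for large $b$, so $\overline{E_b}\not\subset S$ for such $b$.

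Fix the smallest $b$ with $\overline{E_b}\not\subset\inte S$. Then $E_b\subset\inte S$, and there is a point $p\in\pa E_b\setminus\inte S$. Since $p$ lies outside the square, its second coordinate exceeds $d_0$ in absolute value. Let $\varphi$ be a translate of $\varphi_b$ such that the jet of $c+\varphi$ equals $p$ at $x=0$ and moves along $\pa E_b$ with nonzero speed for $x$ near $0$. Its support lies in $(-\varepsilon,\varepsilon)$. Set $u=u^0+\varphi$.

\emph{Step 2: tangency.} Let $h\in C_c^\infty(I_\varepsilon)$, with zero integral in the case of the ring, be so small that the jets of $c+h$ lie in $E_b$. For $0<\theta\le1$, solve \eqref{main} with data $u^0+\theta(\varphi+h)$. Let $\Xi_\theta(t,y)$ be the jet of this solution at $(t,X(t,y))$.

For $\theta<1$, every jet of the data lies in $E_b$ or is a jet of $u^0$. So the data belong to $\cG$, and $\Xi_\theta$ takes values in $S$ by (a). By Theorem \ref{thm:local}, $\Xi_\theta\to\Xi_1$ uniformly near $(0,0)$ as $\theta\to1$.

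The map $\Xi_1$ is differentiable at $(0,0)$, because $\Xi_1(0,\cdot)$ is smooth near $0$ and $\pa_t\Xi_1$ is continuous. We have $\Xi_1(0,0)=p$, and $\pa_y\Xi_1(0,0)$ is a nonzero tangent vector to $\pa E_b$.

Suppose $\pa_t\Xi_1(0,0)=(\dot u,\dot d)$ is not tangent to $\pa E_b$. Then the image under $\Xi_1$ of a small circle around $(0,0)$ has winding number $\pm1$ about $p$. The same holds for $\Xi_\theta$ with $\theta<1$ close to $1$. So the image of the disk under $\Xi_\theta$ contains a neighborhood of $p$, contradicting $p\notin\inte S$.

Therefore $\dot d=\varsigma\dot u$, where $\varsigma$ is the slope of $\pa E_b$ at $p$. This slope is finite and independent of $h$. Inserting \eqref{dyn} and dividing by $f$ gives \eqref{tangent}, with $\alpha=2f'd/f-\varsigma$ and $\beta=f''d^2/f$ evaluated at $p$.
\end{proof}

\subsection{Interior points of the subcritical region}
On the ring, the jets of $\rho+a\cos(2\pi x/L)$ fill a neighborhood of $(\rho,0)$, so Proposition \ref{prop:touch} applies. On the line we only know that one nonzero global solution exists. The next three lemmas, all set on the line, produce interior points of $S$ from it.

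\begin{lemma}\label{lem:below}
Every $u_0\in\cG$ satisfies $\max u_0<1$.
\end{lemma}

\begin{proof}
The mass behind a path satisfies
\[
\frac{d}{dt}\int_{-\infty}^{X(t,y)}u\,dx=(uf'-f)g=u^2U'(u)g\le0 .
\]
Choose $a\in(0,1)$ with $f'>0$ on $[0,a]$. Since $|\dot u|\le C$, a path on which $u$ rises from $a/2$ to $a$ spends a time at least $a/(2C)$ between these levels. The mass behind it then drops by at least some fixed $m_0>0$.

A path starting far to the left has $u_0<a/2$ and less than $m_0$ mass behind it. So $u<a$ on it forever, and its speed has a positive lower bound. A path on which $u=1$ has speed $f'(1)g\le0$ and would be overtaken, which is impossible.
\end{proof}

\begin{lemma}\label{lem:moves}
For some data in $\cG$, the function $t\mapsto\max_xu(t,x)$ is not constant on $(T_-,\infty)$.
\end{lemma}

\begin{proof}
Suppose otherwise. Then $\dot u=0$ at every maximum point of every nonzero element of $\cG$. By \eqref{dyn} and Lemma \ref{lem:below}, $K'*u=0$ at such points.

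Take a nonzero $u\in\cG$, translated so that its rightmost maximum point is $0$. Let $b\ge0$ be a critical point of $u$. Using (b), insert one constant piece to the left of $0$ and another to the right of $b$, and let their lengths tend to infinity. The resulting elements of $\cG$ converge pointwise to the function $u^b$ that equals $u(0)$ on $(-\infty,0]$, $u$ on $[0,b]$, and $u(b)$ on $[b,\infty)$. Each $x\le0$ is eventually a maximum point. By dominated convergence and integration by parts,
\begin{equation}\label{plateau}
0=K'*u^b(x)=\int_0^bK(x-y)u'(y)\,dy-K(-\infty)u(b),\qquad x\le0 .
\end{equation}
The case $b=0$ gives $K(-\infty)=0$. If $u$ is eventually decreasing, \eqref{plateau} also holds for $b=\infty$, by making only the first insertion.

Let $(a,b)$ be a component of $\{y>0:u'(y)<0\}$. Subtracting \eqref{plateau} for $a$ from \eqref{plateau} for $b$ gives
\[
\int_a^bK(x-y)u'(y)\,dy=0\qquad\text{for all }x\le0.
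\]
Since $K\ge0$, it follows that $K=0$ almost everywhere on $(-\infty,-a)$. As $0$ is the rightmost maximum point, $a$ can be taken arbitrarily small. Thus $K=0$, contrary to (H3).
\end{proof}

\begin{lemma}\label{lem:sweep}
Let $u$ be a solution with data in $\cG$, and suppose $\max u(t_2)<\max u(t_1)$. Then $(c,0)\in\inte S$ for almost every $c$ between these two values.
\end{lemma}

\begin{proof}
The maps $\Gamma_t(x)=(u,\pa_xu)(t,x)$, $x\in\R\cup\{\infty\}$, form a continuous family of loops based at the origin. They lie in $S$ by (a).

By Sard's theorem, almost every $c$ in the given range is a regular value of $u(t_1,\cdot)$. For such $c$, the loop $\Gamma_{t_1}$ avoids $(c,0)$. It crosses the ray $\{u=c,\ d>0\}$ a finite, positive number of times, always in the direction of increasing $u$. So it has nonzero winding number about every point near $(c,0)$.

The loop $\Gamma_{t_2}$ lies in $\{u\le\max u(t_2)\}$ and has winding number zero about these points. Hence each of them lies on some $\Gamma_t$.
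\end{proof}

\subsection{Proof of Theorem \ref{thm:class}}
\emph{The line.} The set $\{f''\ne0\}$ is open and dense. By Lemmas \ref{lem:moves} and \ref{lem:sweep}, it contains a point $c\in(0,1)$ with $(c,0)\in\inte S$. Propositions \ref{prop:touch} and \ref{prop:algebra} give $K=\kappa1_{(-\infty,0)}$ with $\kappa>0$.

To identify $g$, take a nonzero global solution. Now $\dot u=\kappa uf(u)g'(w)$, where $g'(w)$ is negative and bounded away from zero. With Lemma \ref{lem:below}, this gives $\max u(t)\to0$. By Lemma \ref{lem:sweep}, $(c,0)\in\inte S$ for almost every small $c>0$. Since
\[
\int_0^crf''(r)\,dr=c^2U'(c)<0,
\]
we can choose such a $c$ with $f''(c)<0$.

Apply Proposition \ref{prop:touch} with this $c$ and small $\varepsilon$, so that $\beta<0$. The numbers $A=-\kappa u(0)\ne0$ and $B=-\kappa u'(0)$ do not depend on $h$, while $w$ changes by $\kappa\int h$. So \eqref{tangent} is a second order equation for $g$ with constant coefficients. It holds on an interval, hence on $[0,\infty)$. Its characteristic roots have product $\beta/A^2<0$, so they are real and of opposite signs. As $g$ is bounded, it is a single decaying exponential.

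\emph{The ring.} Propositions \ref{prop:touch} and \ref{prop:algebra}, with $c=\rho$, show that $K$ has the form \eqref{special}. For the data of Proposition \ref{prop:touch}, the numbers $A=-\kappa(u(0)-\rho)=O(\varepsilon)$ and $B=-\kappa u'(0)$ do not depend on $h$. Also, $|\beta|$ is bounded away from zero as $\varepsilon\to0$.

If $\kappa=0$, then \eqref{tangent} reads $\beta g(w)=0$, which is false. So $\kappa\neq0$, and $w$ varies with $h$. We obtain
\[
g+b_1g'+b_2g''=0\ \text{ on }[0,\infty),\qquad b_2=A^2/\beta=O(\varepsilon^2),
\]
with constants depending on $\varepsilon$. Either $b_2=0$ for some $\varepsilon$, or $b_2$ takes two different values and $g''$ can be eliminated. In both cases $g$ is a constant multiple of $g'$, so $g$ is an exponential. \qed

\section{Nonlocal thresholds}\label{sec:nonlocal}
We prove Theorem \ref{thm:nonlocal} by constructing $\varepsilon$-tangent data. On the ring, translate $u_*$ so that $u_*(0)=\rho$.

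Only data with the same mass as $u_*$ will be used. For these, a linear relation among $1,K_1,\dots,K_n$ allows us to eliminate one variable of $\sigma$. So we may assume these functions are linearly independent. Then
\[
\Lambda h=\big(h(0),K_1*h(0),\dots,K_n*h(0)\big)
\]
maps the test functions of zero integral onto $\R^{1+n}$. It maps those that vanish near $0$ onto $\{0\}\times\R^n$. Put $z_*=\Lambda u_*$ and
\[
M_z=\sum_{j=1}^n\pa_{y_j}\sigma(z)K_j,\qquad z=(u,y).
\]

Let $I$ be a bounded open interval whose closure avoids $0$. Choose a compact $Q$ containing $I$ and a neighborhood of $0$. Take it so large that both surjectivity statements hold in the space $H$ of smooth functions with zero integral supported in $Q$.

\subsection{Data on the threshold}
Let $\psi(x)=x(1-|x|)_+^2$. It is odd and $C^1$, with $\psi'(0)=1$ and $\psi'(x)\le1-|x|$ on $[-1,1]$. For small $\nu>0$, put
\[
r(x)=\nu\psi(x/\nu)+r_1(x).
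\]
Here $r_1\in H$ vanishes near $0$, has $C^2$ norm $O(\nu^2)$, and is chosen so that $\Lambda r=0$. For $h\in H$ small in $C^2$, define
\[
u^h=u_*+h+\theta(h)r,\qquad\theta(h)=\Sigma[u_*+h](0)-(u_*+h)'(0).
\]
Note that $\theta(h)$ is close to $\theta(0)>0$.

\begin{lemma}\label{lem:contact}
If $\nu$ and $\|h\|_{C^2}$ are small, then $(u^h)'\le\Sigma[u^h]$ on $\Omega$, with equality at $0$.
\end{lemma}

\begin{proof}
Write $(u^h)'-\Sigma[u^h]=\theta\psi'(x/\nu)+\Psi$, where
\[
\Psi=(u_*+h+\theta r_1)'-\Sigma[u^h].
\]
Outside $Q$, we have $\Psi<0$ by nondegeneracy. On $Q$, $\Psi$ is uniformly close to $u_*'-\Sigma[u_*]$, so again $\Psi<0$. This settles $|x|\ge\nu$.

Near $0$, the function $\Psi$ is Lipschitz uniformly in $\nu$ and $h$, and $\Psi(0)=-\theta$. For $|x|\le\nu$, the sum is thus at most $-\theta|x|/\nu+C|x|\le0$, with equality at $0$.
\end{proof}

Fix such a $\nu$. Then $u^h\in\cG$. By \eqref{inv}, along the path from $0$ the function $d-\Sigma[u]$ has a local maximum at $t=0$, so its derivative vanishes there. We compute this derivative from \eqref{dyn} and $\pa_t(K_j*u)=-K_j'*(f(u)g(\ubar))$. With $z=\Lambda u^h=z_*+\Lambda h$, the result is
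\begin{equation}\label{contact}
f\cdot\big[A^2g''+(B+\alpha A)g'+\beta_0g\big]
=M_z'*\big(f(u^h)\,g(K*u^h)-\lambda u^h\big)(0).
\end{equation}
The left side and the number $\lambda=f'g$ are evaluated at $x=0$. The quantities $d=\sigma(z)$, $\alpha=2f'd/f-\pa_u\sigma(z)$ and $\beta_0=f''d^2/f$ depend only on $z$.

\subsection{Removing the nonlocal variables}

\begin{lemma}\label{lem:flat}
For all $z$ near $z_*$, the function $M_z$ is constant on $-I$.
\end{lemma}

\begin{proof}
Every such $z$ equals $\Lambda u^h$ for some small $h$, which we fix. Let $k\in\cT(I)$ satisfy $\Lambda k=0$. Then $u^{h+sk}=u^h+sk$, and $z$ does not depend on $s$.

Differentiate \eqref{contact} once in $s$. Every term is $O(\|k\|_{L^\infty})$, except possibly $fg'\,(K'*k')(0)$. Hence
\[
|K'*k'(0)|\le C\|k\|_{L^\infty}.
\]
We imposed only finitely many linear constraints on $k$, all continuous in $L^\infty$. So this bound extends to all $k\in C_c^\infty(I)$. Thus $K''$ is a finite measure on $-I$, and $K'$ is a bounded function there.

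Now impose also $K*k(0)=K'*k(0)=0$. Then $w$, $A$ and $\lambda$ do not depend on $s$, and the left side of \eqref{contact} is affine in $s$. Differentiating twice gives
\begin{equation}\label{second}
\int_\Omega\big(f''g\,k^2+2f'g'\,k\,(K*k)+fg''\,(K*k)^2\big)\,d\mu=0 .
\end{equation}
Here $\mu$ is the reflection of the finite measure $M_z'$, and $f,g$ are evaluated at $u^h(x)$ and $K*u^h(x)$.

Let $\zeta\in C_c^\infty(I)$. All constraints on $k$ are integrals against bounded functions. By the Riemann--Lebesgue lemma, $\zeta(x)\cos\xi x$ and $\zeta(x)\sin\xi x$ satisfy them after corrections that tend to zero uniformly as $\xi\to\infty$. For both choices, $K*k\to0$ uniformly. Adding the two instances of \eqref{second} and letting $\xi\to\infty$ gives
\[
\int f''g\,\zeta^2\,d\mu=0.
\]
By polarization, the measure $f''g\,\mu$ vanishes on $I$. Since $f''g<0$, so does $\mu$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:nonlocal}}
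As $I$ was arbitrary, Lemma \ref{lem:flat} gives $M_{z_*}'=\mu_0\delta_0$ for some number $\mu_0$, where $\delta_0$ is the Dirac mass.

Take $I=I_\varepsilon$, and let $h\in\cT(I_\varepsilon)$ be small. For all $z$ near $z_*$, the lemma gives
\[
\nabla\sigma(z)\cdot\Lambda h=M_z*h(0)=0 .
\]
So $\sigma(z+\Lambda h)=\sigma(z)$ near $z_*$, and therefore $\nabla\sigma(z_*+\Lambda h)=\nabla\sigma(z_*)$. It follows that $u^h=u^0+h$, and that $\alpha$, $\beta_0$ and $M_z$ in \eqref{contact} do not depend on $h$.

The right side of \eqref{contact} is now $\mu_0(f-uf')g(w)$, evaluated at $x=0$. Hence \eqref{tangent} holds with $\beta=\beta_0-\mu_0(f-uf')/f$. So $u^0$ is $\varepsilon$-tangent, with $u^0(0)=u_*(0)$. Proposition \ref{prop:algebra} completes the proof. \qed

\section{Examples}\label{sec:exp}
In both examples $f(u)=u(1-u)$ and $g(w)=e^{-w}$.

\subsection{The linear kernel on a ring}

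\begin{proposition}
Let $K$ be the periodization of \eqref{linear}, and let $0<\rho<1$. The model has a sharp critical threshold if and only if $\ell/L$ is an integer. In that case the threshold is \eqref{sigmarho}.
\end{proposition}

\begin{proof}
By Theorems \ref{thm:threshold} and \ref{thm:class}, it suffices to show that data close to $\rho$ in $C^1$ belong to $\cG$, for every $\ell$. We have
\[
A=\kappa\Big(\frac1\ell\int_x^{x+\ell}u\,dy-u(x)\Big),\qquad
B=-\kappa d+\frac\kappa\ell\big(u(x+\ell)-u(x)\big).
\]
Thus $\dot u=fAe^{-w}$ is nonpositive at a maximum of $u$ and nonnegative at a minimum. A bound $|u-\rho|\le a$ is therefore preserved. Under this bound, for bounded $d$,
\[
e^{w}\dot d=2d^2-\kappa f(\rho)d+O(a).
\]
For small $a$, the interval $|d|\le\kappa f(\rho)/4$ is invariant, and Theorem \ref{thm:local} applies.
\end{proof}

\subsection{Subcritical data without a sharp threshold}
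On the line, let $K(x)=(1+e^x)1_{(-\infty,0)}(x)$. Then
\[
A=-2u+\int_x^\infty e^{x-y}u(y)\,dy,\qquad B=-2d+O(1).
\]
We check that $\cG\ne\{0\}$. As computed by Hamori and Tan \cite{HT2}, the velocity $v=(1-u)e^{-\ubar}$ satisfies
\[
\dot v=vP,\qquad P(x)=\int_x^\infty e^{x-y}u(y)\big(v(y)-v(x)\big)\,dy .
\]
Let $p=\pa_xv$. Then $\pa_xP=P-p\int_x^\infty e^{x-y}u\,dy$. So $\dot p=cp+vP$, with a coefficient $c$ that is bounded on compact subintervals of $[0,T_*)$. Also $P\ge-\sup_x\max\{-p,0\}$. By Gronwall's inequality, the condition $p\ge0$ is preserved.

This condition says $d\le-(1-u)A$, so it gives $d\le2$. By \eqref{dyn}, $\dot d>0$ when $d$ is very negative, so $d$ is also bounded below. Hence data with $p\ge0$ belong to $\cG$.

One such datum is $u_0=\frac14\operatorname{sech}(x/4)$. Indeed, $|u_0'|\le u_0/4$ gives $A\le-\frac23u_0$, and so $-(1-u_0)A\ge u_0/2\ge u_0'$. This model therefore has nonzero global solutions. By Theorem \ref{thm:class}, it has no sharp critical threshold.

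\section{Further discussion}\label{sec:close}
The identity $\pa_x\ubar=-u$ was used in \cite{LT,HT} to close the phase plane dynamics. Theorem \ref{thm:class} shows that an identity of this type is also necessary for a sharp threshold. For other kernels, pointwise sufficient conditions for regularity and for break-down must leave a gap, unless the model is trivial in the sense excluded by that theorem.

Some questions are not settled here. Analyticity of $g$ is used only to pass from the tangency identity to the form of $K$ and $g$; we do not know whether smoothness suffices. Theorem \ref{thm:nonlocal} does not cover thresholds involving higher derivatives of $u_0$, or point values such as $u_0(x+\ell)$. Finally, we have not determined for which kernels on the line $\cG\ne\{0\}$, which is a separate question raised in \cite{LT}.

\end{document}
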